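\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\bad}{bad}
\DeclareMathOperator{\dv}{div}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds for distinct degrees and homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hom(G)$ be the order of a largest clique or independent set in a graph $G$, and let $f(G)$ be the largest number of distinct degrees in an induced subgraph of $G$. We determine, up to an absolute constant factor, the minimum of $f(G)$ over $n$-vertex graphs with $\hom(G)\le h$, for all $2\log_2n\le h\le n$.

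For $h\ge n^{1/2}$ the minimum is $\Theta(n/h)$. This proves a conjecture of Narayanan and Tomon, which Long and Ploscaru had established up to a polylogarithmic factor. When $h/n^{1/2}\to\infty$ we also obtain the best possible constant, showing that $f(G)\ge(1-o(1))n/h$.

For $h\le n^{1/2}$ the minimum is $\Theta\big((n^2h^{-1}\log(en/h^2))^{1/3}\big)$, which was previously known up to a factor $e^{O(\log^{2/3}n)}$.
\end{abstract}

\section{Introduction}

This paper asks how many distinct degrees must appear in some induced subgraph of a graph with no large clique or independent set. The two parameters involved are:
\begin{align*}
\hom(G)&:=\max\{|U|: U\subset V(G)\text{ is a clique or an independent set}\},\\
f(G)&:=\max\{k:\text{some induced subgraph of $G$ has $k$ distinct degrees}\}.
\end{align*}
Every $n$-vertex graph has $\hom(G)\ge\frac12\log_2n$ \cite{ES}, and almost every one has $\hom(G)\le2\log_2n$ \cite{E47}.

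The problem originates with Erd\H{o}s, Faudree and S\'os \cite{E92}, who conjectured that $\hom(G)=O(\log n)$ forces $f(G)=\Omega(n^{1/2})$. Bukh and Sudakov \cite{BS} proved this, and Jenssen, Keevash, Long and Yepremyan \cite{JKLY} raised the bound to the optimal $\Omega(n^{2/3})$.

For arbitrary graphs, Narayanan and Tomon \cite{NT} proved that $f(G)=\Omega((n/\hom(G))^{1/2})$, and conjectured that $f(G)=\Omega(n/\hom(G))$ whenever $\hom(G)>n^{1/2}$. Jenssen et al.\ \cite{JKLY} obtained the exact bound $f(G)\ge n/\hom(G)$ when $\hom(G)\ge Cn^{9/10}$. Below that range the best general bounds are due to Long and Ploscaru \cite{LP1,LP2}, who showed that $\hom(G)\le h$ implies:
\begin{equation}\label{eq:old}
f(G)=\Omega\bigg(\frac{n/h}{\log^{7/2}(n/h)}\bigg)\ \text{ if }h\ge n^{1/2},\qquad
f(G)\ge\sqrt[3]{\frac{n^2}{h}}\cdot e^{-O(\log^{2/3}n)}\ \text{ if }h\le n^{1/2}.
\end{equation}

Our first theorem proves the Narayanan--Tomon conjecture in full. It also gives the optimal constant as soon as $h$ is much larger than $n^{1/2}$.

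\begin{thm}\label{thm:large}
Let $h\ge n^{1/2}$ be an integer and let $G$ be an $n$-vertex graph with $\hom(G)\le h$. Then:
\begin{itemize}
\item[\emph{(i)}] $f(G)=\Omega(n/h)$;
\item[\emph{(ii)}] $f(G)\ge(1-o(1))\,n/h$, where the $o(1)$-term tends to $0$ as $h/n^{1/2}\to\infty$.
\end{itemize}
\end{thm}

Both parts are sharp, since the Tur\'an graph $T$ with $\lceil n/h\rceil$ classes has $\hom(T)\le h$ and $f(T)\le\lceil n/h\rceil$. Taking $h=\lceil n^{1/2}\rceil$ gives the following.

\begin{cor}
If $G$ has $n$ vertices then $\max\{\hom(G),f(G)\}=\Omega(n^{1/2})$.
\end{cor}

Our second theorem settles the remaining range. Here the loss in \eqref{eq:old} is replaced by a logarithmic gain, and this gain is best possible.

\begin{thm}\label{thm:small}
Let $h\le n^{1/2}$ be a positive integer.
\begin{itemize}
\item[\emph{(i)}] Every $n$-vertex graph $G$ with $\hom(G)\le h$ satisfies:
$$f(G)=\Omega\Bigg(\sqrt[3]{\frac{n^2}{h}\log\frac{en}{h^2}}\,\Bigg).$$
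\item[\emph{(ii)}] If $n$ is large and $h\ge2\log_2n$, then some $n$-vertex graph with $\hom(G)\le h$ attains this bound up to an absolute constant factor.
\end{itemize}
\end{thm}

\noindent\emph{Remark.} If $\hom(G)\le C\log_2n$ with $C\ge2$ fixed and $n$ large, we get $f(G)=\Omega(C^{-1/3}n^{2/3})$. This is the theorem of \cite{JKLY} on Ramsey graphs, now with the optimal dependence on $C$.
\medskip

As in \cite{JKLY,LP1,LP2}, we choose a random induced subgraph whose vertex probabilities are themselves random, and are built from the neighbourhood vectors of the graph. The main new idea is to give each coordinate $w$ of the neighbourhood vector of $u$ its own weight, which measures how often $w$ distinguishes $u$ from vertices with similar neighbourhoods. A potential argument removes the coordinates which carry too much weight. This treats all scales of neighbourhood similarity at once, and proves Theorem \ref{thm:large}(i) without induction or regularisation of degrees. The same estimate shows that a graph with $f(G)<n/h$ and $h\gg n^{1/2}$ is close to a blow-up, which leads to part (ii). For Theorem \ref{thm:small}(i) we show that a graph either splits into pieces whose degrees can be kept apart, or has a large quasirandom part, in which Tur\'an's bound improves by a logarithmic factor.

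Section \ref{sec:tools} lists the standard results that we use. Section \ref{sec:dist} reduces the problem to finding a suitable distribution, and Section \ref{sec:build} constructs one. Theorems \ref{thm:large} and \ref{thm:small} are proved in Sections \ref{sec:NT} and \ref{sec:small}, and Section \ref{sec:conc} discusses what remains open.
\medskip

\noindent\textbf{Notation.} We write $N(u)$ for the neighbourhood of $u$, $\bu\in\{0,1\}^{V(G)}$ for its indicator vector, and $d^S(u):=|N(u)\cap S|$. A subscript indicates the graph when it is not $G$. We put $\sigma(u,w):=1$ if $w\in N(u)$ and $\sigma(u,w):=-1$ otherwise. Let $\dv(u,v):=N(u)\triangle N(v)$, and note that $\bu_w-\bv_w=\sigma(u,w)$ for $w\in\dv(u,v)$. For $u,v\in S\subset V(G)$ we set:
$$D_S(u,v):=1+|\dv(u,v)\cap S|,\qquad r_S(u,v):=|\{z\in S:D_S(u,z)\le D_S(u,v)\}|.$$
The function $D_S$ satisfies the triangle inequality. Sums over $u,v$ range over ordered pairs, including those with $u=v$. Logarithms are natural unless a base is shown, and implied constants are absolute unless we say otherwise.

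\section{Tools}\label{sec:tools}

We begin with the Caro--Wei form of Tur\'an's theorem (see \cite{AS}).

\begin{thm}\label{thm:CW}
Every graph has an independent set of size at least $\sum_v1/(1+d(v))$.
\end{thm}

The next statement follows from the Erd\H{o}s--Littlewood--Offord theorem; proofs appear in \cite{JKLY,LP1}.

\begin{thm}\label{thm:LO}
Let $X_1,\dots,X_m$ be independent Bernoulli variables with means in $[0.1,0.9]$, and let $a_1,\dots,a_m$ be non-zero reals. Then $\max_x\bP(\sum_ia_iX_i=x)=O(m^{-1/2})$.
\end{thm}

We also use the following case of Bernstein's inequality (see \cite{BLM}).

\begin{thm}\label{thm:Bern}
Let $X$ be a sum of independent mean-zero variables with values in $[-2,2]$, and suppose that $X$ has variance at most $\tau$. Then for $t>0$:
$$\bP(X\ge t)\le\exp\big(-\min\{t^2/(4\tau),\,3t/8\}\big).$$
\end{thm}

\section{From distributions to distinct degrees}\label{sec:dist}

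We use a variant of the framework of Long and Ploscaru \cite{LP1}. For a real random variable $Z$ let $\cL(Z):=\sup_I\bP(Z\in I)/|I|$, where $I$ ranges over bounded intervals of length $|I|\ge1$. Then $\cL(Z)\le1$, and if $Z'$ is independent of $Z$ and $0<\theta\le1$ then:
\begin{equation}\label{eq:L}
\cL(\theta Z+Z')\le\cL(Z)/\theta.
\end{equation}
Given a distribution $\cD$ on $[0,1]^{V(G)}$ and a probability measure $\mu$ on $V(G)$, take $\bp\sim\cD$ and define:
$$\bad_\cD(u,v):=\cL\big((\bu-\bv)\cdot\bp\big),\qquad\bad_\cD(\mu):=\sum_{u,v}\mu(u)\mu(v)\bad_\cD(u,v).$$
Finally, let $\kappa(G):=\sup_{\cD,\mu}1/\bad_\cD(\mu)$. We have $\kappa(G)\ge1$, and extending $\bp$ and $\mu$ by zero shows that $\kappa(G)\ge\kappa(G[X])$ for every non-empty $X\subset V(G)$.

The passage from distributions to degrees costs a polylogarithmic factor in \cite{LP1}. It costs only a constant if we average over $\bp$ instead of fixing it.

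\begin{lem}\label{lem:round}
Every graph $G$ satisfies $f(G)=\Omega(\kappa(G))$.
\end{lem}

\begin{proof}
Fix $\cD$ and $\mu$. Take $\bp\sim\cD$, and then form a set $W$ by including each vertex $w$ independently with probability $1/4+p_w/2$. We claim that for all $u,v$:
\begin{equation}\label{eq:coll}
\bP\big(d^W(u)=d^W(v)\big)=O(\bad_\cD(u,v)).
\end{equation}
Let $m:=|\dv(u,v)|$. If $m=0$ then $\bad_\cD(u,v)=1$, so assume $m\ge1$. Given $\bp$, the variable $Y:=d^W(u)-d^W(v)$ is a sum of $m$ independent signed Bernoulli variables, with mean $M:=(\bu-\bv)\cdot(\mathbf 1/4+\bp/2)$. Split it into two sums with $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ terms. If $Y=0$ then one of them differs from its mean by at least $|M|/2$. For each sum this has probability at most $\min\{1,m/M^2\}$, by Chebyshev's inequality. Given its value, the other sum cancels it with probability $O(m^{-1/2})$, by Theorem \ref{thm:LO} (or trivially, if $m=1$). Hence:
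$$\bP(Y=0\mid\bp)=O\big(m^{-1/2}\min\{1,m/M^2\}\big).$$
For each integer $j\ge0$, the event $j\sqrt m\le|M|<(j+1)\sqrt m$ confines $(\bu-\bv)\cdot\bp$ to two intervals of length $2\sqrt m$, so it has probability at most $4\sqrt m\bad_\cD(u,v)$. Summing over $j$ proves \eqref{eq:coll}.

The set $W$ splits into at most $f(G)$ classes of equal degree in $G[W]$. By the Cauchy--Schwarz inequality and \eqref{eq:coll}:
\[\frac1{16}\le\bE[\mu(W)^2]\le f(G)\sum_{u,v}\mu(u)\mu(v)\,\bP\big(d^W(u)=d^W(v)\big)=O\big(f(G)\bad_\cD(\mu)\big).\qedhere\]
\end{proof}

The next lemma combines distributions on different vertex sets. It adapts the product and uniformly constant distributions of \cite[Section 4]{LP1}. Using a convex combination allows the separating sets $T_l$ to be arbitrary.

\begin{lem}\label{lem:combine}
Let $Y_1,\dots,Y_t\subset V(G)$ be disjoint and non-empty, let $T_1,\dots,T_m\subset V(G)$ and let $\Gamma>0$. Suppose that whenever $u\in Y_i$ and $v\in Y_j$ with $i\ne j$, some $l$ satisfies $|d^{T_l}(u)-d^{T_l}(v)|\ge\Gamma$. Then:
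$$\frac1{\kappa(G)}\le\frac{20}{19\sum_i\kappa(G[Y_i])}+\frac{20m}{\Gamma}.$$
\end{lem}

\begin{proof}
For each $G[Y_i]$ take any pair $\cD_i,\mu_i$, and put $\kappa_i:=1/\bad_{\cD_i}(\mu_i)$ and $K:=\sum_i\kappa_i$. Independently sample vectors $\bp_i\sim\cD_i$, extended by zero, and uniform variables $\eta_1,\dots,\eta_m\in[0,1]$. Let $\mu:=\sum_i\kappa_i\mu_i/K$ and let $\cD$ be the law of:
$$\bp:=\frac{19}{20}\sum_i\bp_i+\frac1{20m}\sum_l\eta_l\mathbf 1_{T_l}.$$
By \eqref{eq:L} we have $\bad_\cD(u,v)\le\frac{20}{19}\bad_{\cD_i}(u,v)$ for $u,v\in Y_i$, and $\bad_\cD(u,v)\le20m/\Gamma$ for $u,v$ in different sets. Thus $\bad_\cD(\mu)\le\frac{20}{19}\sum_i(\kappa_i/K)^2\kappa_i^{-1}+20m/\Gamma=20/(19K)+20m/\Gamma$. Now let each $\kappa_i$ tend to $\kappa(G[Y_i])$.
\end{proof}

\section{Building distributions from weights}\label{sec:build}

\subsection{Weighted neighbourhood vectors}

Random sums of signed neighbourhood vectors were introduced in \cite{JKLY} and developed in \cite{LP1,LP2}. Our version attaches a weight to every coordinate, and replaces truncation by a smooth increasing function. The hypothesis on the weights plays the role of the balance condition in \cite{LP1,LP2}.

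\begin{lem}\label{lem:weights}
Let $k\in\mathbb N$ and let $\mu$ be a probability measure on $V(G)$. Suppose that $\beta:V(G)^2\to[0,1]$ satisfies $k\sum_u\mu(u)\beta(u,w)^2\le1$ for every $w$. Put $s(u,v):=\sum_{w\in\dv(u,v)}(\beta(u,w)+\beta(v,w))$. Then:
$$\frac1{\kappa(G)}\le\frac1k+33\sum_{u,v}\frac{\mu(u)\mu(v)}{1+s(u,v)}.$$
\end{lem}

\begin{proof}
Sample $u_1,\dots,u_k$ independently from $\mu$. Given these vertices, take independent uniform variables $\xi_1,\dots,\xi_k\in[-1,1]$ and let $\cD$ be the law of the vector $\bp$ defined by:
$$g_w:=\sum_{l=1}^k\xi_l\,\sigma(u_l,w)\beta(u_l,w),\qquad p_w:=\frac12+\frac{\arctan g_w}{\pi}.$$
The empirical measure of the sample gives $1/\kappa(G)\le k^{-2}\sum_{i,j}\bad_\cD(u_i,u_j)$, and the terms with $i=j$ contribute $1/k$. It therefore suffices to show, for $i\ne j$, that:
\begin{equation}\label{eq:pair}
\bE[\bad_\cD(u_i,u_j)\mid u_i=u,\ u_j=v]\le33/(1+s(u,v)).
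\end{equation}
This is trivial if $s(u,v)\le32$. Otherwise we may assume by symmetry that $a:=\sum_{w\in\dv(u,v)}\beta(u,w)\ge s(u,v)/2$.

Let $g'_w$ be the sum defining $g_w$ with the terms $l=i,j$ left out, so that $1+g_w^2\le9+2(g'_w)^2$. The variable $T:=\sum_{w\in\dv(u,v)}\beta(u,w)(9+2(g'_w)^2)$ does not depend on $\xi_i$. Put $Z:=(\bu-\bv)\cdot\bp=\sum_{w\in\dv(u,v)}\sigma(u,w)p_w$. By the Cauchy--Schwarz inequality:
$$\frac{\partial Z}{\partial\xi_i}=\frac1\pi\sum_{w\in\dv(u,v)}\frac{\beta(u,w)}{1+g_w^2}\ge\frac{a^2}{\pi T}.$$
So, given everything except $\xi_i$, the probability that $Z$ lies in an interval $I$ is at most $\pi T|I|/(2a^2)$. It follows that $\bad_\cD(u,v)\le\pi\bE_\xi[T]/(2a^2)$. Averaging also over the vertices $u_l$ with $l\ne i,j$, the hypothesis gives $\bE[(g'_w)^2]\le1/3$, and so $\bE[T]\le10a$. Hence the left side of \eqref{eq:pair} is at most $5\pi/a\le32/s(u,v)\le33/(1+s(u,v))$.
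\end{proof}

\subsection{Choosing the weights}

We will find good weights whenever no vertex has too many others close to it.

\begin{dfn}
Let $R>0$. An $n$-vertex graph $G$ is \emph{$R$-spread} if $D_S(u,v)\ge R\,(r_S(u,v)/n)^{4/3}$ for all $S\subset V(G)$ and $u,v\in S$.
\end{dfn}

The first inequality below is due to Narayanan and Tomon \cite{NT}.

\begin{lem}\label{lem:CW}
Let $G$ be an $n$-vertex graph with $\hom(G)\le h$, and let $u\in S\subset V(G)$. Then $\sum_{v\in S}D_S(u,v)^{-1}\le2h$. In particular $D_S(u,v)\ge r_S(u,v)/(2h)$ for all $v\in S$, and $G$ is $\frac n{2h}$-spread.
\end{lem}

\begin{proof}
A vertex $v$ of $G[S\setminus N(u)]$ or of $\overline G[S\cap N(u)]$ has degree less than $D_S(u,v)$ in that graph. Applying Theorem \ref{thm:CW} to both graphs gives the first inequality. The others follow, since $r_S(u,v)$ terms of the sum are at least $D_S(u,v)^{-1}$, and $r_S(u,v)\le n$.
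\end{proof}

Listing $S$ in increasing order of $D_S(u,\cdot)$ shows that for $0<\gamma<1$:
\begin{equation}\label{eq:rank}
\sum_{v\in S}(r_S(u,v)/n)^{-\gamma}\le\sum_{j=1}^n(j/n)^{-\gamma}\le\frac n{1-\gamma}.
\end{equation}
Our weights will come from the following quantities, defined for $u,w\in S$:
$$\ell_S(u,w):=\sum_{z\in S:\ w\in\dv(u,z)}D_S(u,z)^{-3/2},\qquad L_S(w):=\sum_{u\in S}\ell_S(u,w).$$
We need $L_S(w)$ to be small for every $w\in S$. Deleting an offending vertex shortens distances and may create new offenders, but the next lemma shows that this stops quickly.

\begin{lem}\label{lem:clean}
Let $G$ be an $R$-spread $n$-vertex graph and let $0<\eps\le1/2$. Then there is $S\subset V(G)$ with $|S|\ge(1-\eps)n$ and $L_S(w)\le24n/(\eps\sqrt R)$ for all $w\in S$.
\end{lem}

\begin{proof}
Put $M:=3n/\sqrt R$. By \eqref{eq:rank} with $\gamma=2/3$, we have $\sum_{v\in S}D_S(u,v)^{-1/2}\le M$ whenever $u\in S\subset V(G)$. So the potential $\Phi(S):=\sum_{u,v\in S}D_S(u,v)^{-1/2}$ always lies in $[0,nM]$.

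Consider deleting a vertex $w$ from $S$. The pairs containing $w$ contribute at most $2M$ to each of $\Phi(S)$ and $L_S(w)$. For any other pair with $w\in\dv(u,v)$, the value $D=D_S(u,v)$ drops by one, and $(D-1)^{-1/2}-D^{-1/2}\ge D^{-3/2}/2$. The remaining terms are unchanged. Therefore:
$$\Phi(S\setminus\{w\})\ge\Phi(S)+L_S(w)/2-3M.$$
Start with $S=V(G)$ and delete vertices with $L_S(w)>8M/\eps$, one at a time, for as long as possible. Each deletion raises $\Phi$ by at least $M/\eps$, so there are at most $\eps n$ deletions.
\end{proof}

We can now prove the estimate on which all our lower bounds rest.

\begin{prop}\label{prop:core}
Let $G$ be an $R$-spread $n$-vertex graph and let $0<\eps\le1/2$. Then there is $S\subset V(G)$ with $|S|\ge(1-\eps)n$ such that every $W\subset S$ with $|W|\ge\eps n$ satisfies:
$$\frac1{\kappa(G)}\le\frac{33}{|W|^2}\sum_{u,v\in W}\frac1{D_S(u,v)}+O\bigg(\frac1{\eps^2(nR)^{1/3}}\bigg).$$
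\end{prop}

\begin{proof}
As $\kappa(G)\ge1$, we may assume $nR\ge1$. Take $S$ from Lemma \ref{lem:clean} and let $\mu$ be uniform on $W$. Put $k:=\lceil(nR)^{1/3}\rceil$ and $\lambda:=\eps R^{1/4}/\sqrt{24k}$. Define:
$$\beta(u,w):=\min\big\{1,\lambda\sqrt{\ell_S(u,w)}\big\}\quad\text{for }u,w\in S,$$
and $\beta(u,w):=0$ otherwise. For $w\in S$ we have $k\sum_u\mu(u)\beta(u,w)^2\le k\lambda^2L_S(w)/(\eps n)\le1$, so Lemma \ref{lem:weights} applies.

Fix $u,v\in W$ and write $D:=D_S(u,v)$ and $r:=r_S(u,v)$. Let $w\in\dv(u,v)\cap S$. Each of the $r$ vertices $z\in S$ with $D_S(u,z)\le D$ has $D_S(v,z)\le2D$, and $w$ lies in one of $\dv(u,z)$ and $\dv(v,z)$. Hence $\ell_S(u,w)+\ell_S(v,w)\ge r(2D)^{-3/2}$, which gives:
$$\beta(u,w)+\beta(v,w)\ge\theta:=\min\big\{1,\tfrac12\lambda r^{1/2}D^{-3/4}\big\}.$$
There are $D-1$ such vertices $w$, so $1+s(u,v)\ge D\theta=\min\{D,\frac12\lambda r^{1/2}D^{1/4}\}$. As $G$ is $R$-spread and $k\le2(nR)^{1/3}$, we also have:
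$$\lambda r^{1/2}D^{1/4}\ge\lambda n^{1/2}R^{1/4}(r/n)^{5/6}\ge\tfrac17\eps(nR)^{1/3}(r/n)^{5/6}.$$
Together these bounds show that:
$$\frac1{1+s(u,v)}\le\frac1{D_S(u,v)}+\frac{14}{\eps(nR)^{1/3}}\Big(\frac{r_S(u,v)}n\Big)^{-5/6}.$$
By \eqref{eq:rank}, the average of $(r_S(u,v)/n)^{-5/6}$ over $v\in W$ is at most $6/\eps$. The result now follows from Lemma \ref{lem:weights}.
\end{proof}

\begin{cor}\label{cor:spread}
Every $R$-spread $n$-vertex graph with $\hom(G)\le h$ has $\kappa(G)=\Omega(\min\{n/h,(nR)^{1/3}\})$. In particular, every $n$-vertex graph with $\hom(G)\le h$ has $\kappa(G)=\Omega(\min\{n/h,(n^2/h)^{1/3}\})$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:core} with $\eps=1/2$ and $W=S$. By Lemma \ref{lem:CW} the first term is at most $132h/n$, and we may always take $R=n/(2h)$.
\end{proof}

\section{The case when $h\ge n^{1/2}$}\label{sec:NT}

The conjecture of Narayanan and Tomon is now immediate.

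\begin{proof}[\textbf{Proof of Theorem \ref{thm:large}(i)}]
As $h\ge n^{1/2}$, we have $(n^2/h)^{1/3}\ge n/h$. Apply Corollary \ref{cor:spread} and Lemma \ref{lem:round}.
\end{proof}

For part (ii) we follow the outline used for much larger $h$ in \cite{NT,JKLY}. We approximate $G$ by a blow-up, separate degrees within a part using private neighbours, and separate different parts by choosing their sizes at random. Proposition \ref{prop:core} makes the approximation accurate to $O(n/h)$ pairs at each vertex, and this is what lets us reach $h\gg n^{1/2}$.

\subsection{Approximation by a blow-up}

\begin{lem}\label{lem:structure}
For every $0<\eps<1/10$ there is $K>0$ such that the following holds. Let $G$ be an $n$-vertex graph with $\hom(G)\le h$ and $f(G)<k:=n/h$, where $h\ge Kk$. Then there are disjoint sets $V_1,\dots,V_t\subset V(G)$ and a symmetric matrix $H\in\{0,1\}^{t\times t}$ with pairwise distinct rows such that:
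\begin{itemize}
\item[\emph{(i)}] $|V_i|\ge h/K$ for all $i$, and $\sum_i|V_i|\ge(1-4\eps)n$;
\item[\emph{(ii)}] the graph $J$ on $\bigcup_iV_i$, in which distinct $u\in V_i$ and $w\in V_j$ are adjacent when $\bu_w\ne H_{ij}$ (allowing $i=j$), has maximum degree at most $Kk$.
\end{itemize}
\end{lem}

\begin{proof}
Take $S$ from Proposition \ref{prop:core} with $R=n/(2h)$. Lemma \ref{lem:round} gives $1/\kappa(G)=\Omega(1/k)$, while $nR=k^2h/2\ge Kk^3/2$. So there is an absolute constant $a>0$ such that, if $K$ is large, the average of $1/D_S(u,v)$ over $u,v\in W$ is at least $2a/k$ for every $W\subset S$ with $|W|\ge\eps n$. At least an $a/k$ proportion of these pairs then have $D_S(u,v)\le k/a$. Hence some $u\in W$ satisfies this for at least $a\eps h$ vertices $v\in W$.

Applying this repeatedly, we cover all but at most $2\eps n$ vertices of $G$ by disjoint clusters $X_1,X_2,\ldots\subset S$ of size $b:=\lceil a\eps h\rceil$, with $D_S\le2k/a$ inside each cluster.

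Let $A$ be the adjacency matrix of $G$. Let $H_{ij}$ be its majority value on $X_i\times X_j$, with ties resolved as $0$, and let $\delta_{ij}\le1/2$ be the proportion of entries there with the other value. For independent uniform $u,u'\in X_i$ and $w,w'\in X_j$ we have:
$$\delta_{ij}\le\bP(A_{uw}\ne A_{u'w'})\le\bP(w\in\dv(u,u'))+\bP(u'\in\dv(w,w')).$$
The first term on the right sums over $j$ to at most $2k/(ab)$, and the second does so over $i$. Thus $\sum_{i,j}b^2\delta_{ij}\le4kn/a$.

Delete the vertices whose rows contain more than $4k/(a\eps)$ minority entries; there are at most $\eps n$ of them. Then delete every cluster which has lost more than half of its vertices, at a cost of at most $\eps n$ further vertices. Finally, restrict $H$ to the surviving clusters and merge clusters with equal rows. Since $H$ is symmetric, it induces a symmetric matrix with distinct rows on the merged sets. Both (i) and (ii) hold if $K\ge4/(a\eps)$.
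\end{proof}

\subsection{The optimal constant}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:large}(ii)}]
Fix $0<\eps<1/10$ and put $k:=n/h$. We show that $f(G)\ge(1-8\eps)k$ when $h/k=h^2/n$ is large. In this proof implied constants may depend on $\eps$, and $o(1)$ refers to $h/k\to\infty$.

We may assume $f(G)<k$, so that $k>1$. Take $V_1,\dots,V_t$, $H$ and $J$ from Lemma \ref{lem:structure}. Then $t=O(k)$ and $\Delta:=\Delta(J)=O(k)$. For $W\subset\bigcup_jV_j$ and $u\in W\cap V_i$ we have:
\begin{equation}\label{eq:degree}
d^W(u)=\sum_jH_{ij}|W\cap V_j|-H_{ii}+e_W(u),\quad\text{where }e_W(u):=\sum_{w\in W\cap N_J(u)}\sigma(u,w).
\end{equation}

\noindent\textbf{Step 1: choosing the vertices.} List each $V_i$ in non-decreasing order of $J$-degree and cut the list into blocks of size $h$, the last possibly shorter. A vertex in the $l$-th block has $J$-degree at least $l-1$. Indeed, otherwise more than $(l-1)h$ vertices of $V_i$ have $J$-degree at most $l-2$. Theorem \ref{thm:CW} then gives an independent set of $J[V_i]$ with more than $h$ vertices, and this set is homogeneous in $G$.

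Form a set $U$ by choosing at most one vertex from each block, independently for different blocks, so that every vertex is chosen with probability $1/h$. Note that $|U|\le k+t=O(k)$. Let $Z$ consist of $U$ and all its $J$-neighbours, and call $V_j$ \emph{crowded} if $|Z\cap V_j|>|V_j|/3$. A $J$-neighbour $w$ of $u\in U$ is \emph{private} if $w\notin U$, $w$ has no other $J$-neighbour in $U$, and the part containing $w$ is not crowded. Call $u\in U$ \emph{good} if at most $\eps d_J(u)$ of its $J$-neighbours are not private.

Condition on $u\in U$. Every other vertex still lies in $U$ with probability at most $1/h$. So a given vertex equals or is $J$-adjacent to a member of $U\setminus\{u\}$ with probability at most $(\Delta+1)/h=o(1)$. In particular the conditional expectation of $|Z\cap V_j|$ is at most $\Delta+1+o(|V_j|)=o(|V_j|)$, and $V_j$ is crowded with probability $o(1)$. Thus each $J$-neighbour of $u$ is private with probability $1-o(1)$, and by Markov's inequality $u$ is good with probability $1-o(1)$. We can therefore fix a choice of $U$ with at least $(1-5\eps)k$ good vertices.
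\medskip

\noindent\textbf{Step 2: separating vertices in the same part.} Suppose that a good vertex $u$ has $x$ private and $y$ other $J$-neighbours. The private neighbours can contribute any of $x+1$ consecutive integers to $e_W(u)$, while the others contribute one of $y+1$ fixed consecutive integers. So there is a set $I_u$ of
$$x-y+1\ge(1-2\eps)(d_J(u)+1)$$
integers with the following property: whichever non-private neighbours lie in $W$, we can give $e_W(u)$ any value in $I_u$ by choosing the private ones suitably.

For each $i$, go through the good vertices of $V_i$ in order. Assign to $u$ a value $e_u\in I_u$ not yet used in $V_i$, and discard $u$ if there is none. The $l$-th good vertex lies in block $l$ or later, so it has $|I_u|\ge(1-2\eps)l$. If it is the last to be discarded, then at least $(1-2\eps)l$ earlier vertices received values, and so at most $2\eps l$ vertices of $V_i$ are discarded in total. Hence the set $U'$ of all vertices receiving a value has size at least $(1-7\eps)k$.
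\medskip

\noindent\textbf{Step 3: separating different parts.} Choose integers $n_j\in[|V_j|/3,2|V_j|/3]$ uniformly and independently. For $u\in U'\cap V_i$ define the target degree $d_u:=\sum_jH_{ij}n_j-H_{ii}+e_u$. Targets in the same part are distinct. As the rows of $H$ are distinct, two targets in different parts agree with probability $O(1/h)$. The expected number of agreeing pairs is thus $O(k^2/h)=o(k)$, and we can fix the $n_j$ so that there are at least $(1-8\eps)k$ distinct targets.

It remains to find $W$. Start with $W=U'$, noting that $|U'\cap V_j|\le|V_j|/h+1\le n_j$. In each crowded part add arbitrary vertices until $|W\cap V_j|=n_j$. Next, for each $u\in U'$ add private neighbours of $u$ so that $e_W(u)=e_u$; this does not affect $e_W(u')$ for any other $u'\in U'$. In an uncrowded part we have so far used only vertices of $Z$, and so at most $|V_j|/3\le n_j$ vertices. Such a part has at least $2|V_j|/3\ge n_j$ vertices outside $Z$. We add some of these to reach $|W\cap V_j|=n_j$, which changes no $e_W(u)$ with $u\in U'$. Now \eqref{eq:degree} gives $d^W(u)=d_u$ for all $u\in U'$, as required.
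\end{proof}

\section{The case when $h\le n^{1/2}$}\label{sec:small}

\subsection{The upper bound}

Random graphs give the upper bound when $h\le n^{1/2-\Omega(1)}$, by \cite{BS,LP1}. Closer to $n^{1/2}$ we replace their vertices by cliques. The union bound below is a weighted form of the one used by Bukh and Sudakov \cite{BS}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:small}(ii)}]
Let $s:=1$ if $h\le n^{0.45}$ and $s:=\lfloor h/3\rfloor$ otherwise. Put:
$$N:=\lceil n/s\rceil,\qquad p:=\min\Big\{\frac12,\frac4h\log\frac{eN}h\Big\},\qquad b:=\big\lceil6(n^2p)^{1/3}\big\rceil.$$
In both cases $N\ge h$, $sN\le2n$ and $n^{-1/2}\le p=O(h^{-1}\log(en/h^2))$. In particular $b\ge6\sqrt n\ge s$. Take $F\sim G(N,p)$ and form $G$ by replacing each vertex with a clique of size $s$ and each edge with a complete bipartite graph. We show that $\hom(G)\le h$ and $f(G)<6b$ with probability $1-o(1)$. Any $n$-vertex induced subgraph of $G$ is then as required.

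The expected number of independent $h$-sets in $F$ is $\binom Nh(1-p)^{\binom h2}$. This is at most $(eN/h)^{2-h}$ if $p<1/2$ and at most $2^{h/2}/h!$ if $p=1/2$, so it is $o(1)$. The same bound holds for cliques, which deals with $s=1$. If $s>1$ then $N^4p^6=o(1)$, so with probability $1-o(1)$ the graph $F$ has no $K_4$, and cliques of $G$ have at most $3s\le h$ vertices. As $F$ and $G$ have the same independence number, this proves the claim on $\hom(G)$.

Let $A$ be the adjacency matrix of $F$ and let $M:=A-\bE[A]$. Consider an induced subgraph of $G$ with $x_v$ vertices in the clique replacing $v$. Each of these vertices has degree:
$$p\sum_wx_w+(Mx)_v+(1-p)x_v-1,$$
where $|(1-p)x_v-1|\le b$. If there are $6b$ distinct degrees, then at least $b$ of them are further than $2b$ from $p\sum_wx_w$, and so $|(Mx)_v|\ge b$ for $b$ different $v$. Hence $z^TMx\ge b^2$ for some $z\in\{0,\pm1\}^N$ with $b$ non-zero entries. As $x\in[0,s]^N$, linearity gives $y\in\{0,1\}^N$ with $z^TMy\ge b^2/s$.

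For fixed $y$ and $z$, the sum $z^TMy=\sum_{v<w}(z_vy_w+z_wy_v)(A_{vw}-p)$ has at most $bN$ non-zero terms, and its variance is at most $4bNp$. Theorem \ref{thm:Bern} gives:
$$\bP\Big(z^TMy\ge\frac{b^2}s\Big)\le\exp\Big(-\min\Big\{\frac{b^3}{16s^2Np},\frac{3b^2}{8s}\Big\}\Big)\le e^{-3N}.$$
A union bound over the at most $6^N$ pairs $(y,z)$ finishes the proof.
\end{proof}

\subsection{The lower bound}

In the next definition and the two lemmas after it, $G$ is an $n$-vertex graph with $\hom(G)\le h$, and $m$ is an integer with $m_0\le m\le n/h$, where $m_0$ is a large absolute constant.

\begin{dfn}
A set $X\subset V(G)$ is \emph{$m$-uniform} if for every $T\subset V(G)$ some closed interval of length $n/(mh)$ contains $d^T(u)$ for all but at most $2n/m$ vertices $u\in X$.
\end{dfn}

If there is no large uniform set, then the graph splits in the way that Lemma \ref{lem:combine} requires.

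\begin{lem}\label{lem:split}
Suppose that no $m$-uniform set has more than $n/2$ vertices. Then there are sets $Y_1,\dots,Y_t$ and $T_1,\dots,T_m$ satisfying the hypotheses of Lemma \ref{lem:combine} with $\Gamma=n/(m^3h)$, such that $|Y_i|\le n/2$ for all $i$ and $\sum_i|Y_i|\ge(1-1/m)n$.
\end{lem}

\begin{proof}
Start with $X=V(G)$ and repeat the following step while $|X|>n/2$. At step $i$, let $T_i$ witness that $X$ is not $m$-uniform. Let $a$ and $b$ be the $\lceil n/m\rceil$-th smallest and the $\lceil n/m\rceil$-th largest of the values $d^{T_i}(u)$ with $u\in X$, counted with multiplicity. Fewer than $2n/m$ values lie outside $[a,b]$, so $b-a>m^2\Gamma$. Hence $(a,b)$ contains an open interval of length $\Gamma$ holding at most $n/m^2$ of the values. Discard the corresponding vertices. The rest of $X$ falls into two sets, one on each side of this interval, both of size at least $n/m$. Let $Y_i$ be the smaller set and replace $X$ by the other.

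There are at most $m$ steps, so at most $n/m$ vertices are discarded. Take the final $X$ as the last set $Y_t$, and let any undefined $T_l$ be empty. For $i<j$ the set $T_i$ separates $Y_i$ from $Y_j$.
\end{proof}

On the other hand, a large uniform set improves on Lemma \ref{lem:CW} by a logarithmic factor. The gain comes from the usual greedy argument for independent sets in pseudorandom graphs (see \cite{AKS}).

\begin{lem}\label{lem:uniform}
If $X$ is $m$-uniform and $|X|>n/2$, then $G[X]$ is $R$-spread with $R=|X|\log m/(96h)$.
\end{lem}

\begin{proof}
Let $B\subset X$ with $|B|\ge m^{-1/4}n$, and let $F$ be $G[B]$ or $\overline G[B]$. We first claim that:
\begin{equation}\label{eq:maxdeg}
\Delta:=\Delta(F)\ge\frac{|B|\log m}{48h}.
\end{equation}
Suppose not. Since $\log m\le\log n\le2h$, we then have:
$$q:=\frac\Delta{|B|}+\frac2h<\frac{\log m}{24h}\le\frac12.$$

Take any $A\subset B$ with $|A|\ge m^{-1/3}n$. By uniformity, for all but at most $2n/m<|B|$ vertices $u\in B$ the degrees $d_F^A(u)$ lie in an interval of length $n/(mh)+1\le2n/(mh)$; the extra $1$ allows for complementation. Let $a\in[0,\Delta]$ be one of these degrees. Then:
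$$\sum_{u\in B}|d_F^A(u)-a|\le\frac{2n^2}{mh}+\frac{2n\Delta}m\le\frac{4n^2\log m}{mh}\le\frac{|A|^2}{2h}.$$
Since $\sum_{u\in B}d_F^A(u)\le|A|\Delta$, this gives $a|B|\le|A|\Delta+|A|^2/(2h)$, and in turn:
$$\sum_{u\in A}d_F^A(u)\le a|A|+\frac{|A|^2}{2h}\le|A|^2\Big(\frac\Delta{|B|}+\frac1h\Big).$$
As $|A|\ge h$, some vertex of $F[A]$ therefore has a closed neighbourhood of size at most $q|A|$.

Starting from $A=B$, repeatedly select such a vertex and delete its closed neighbourhood, until $|A|<m^{-1/3}n$. If this takes $j$ steps then $e^{-2qj}\le(1-q)^j<m^{-1/12}$, so $j>\log m/(24q)>h$. The selected vertices are independent in $F$, which contradicts $\hom(G)\le h$. This proves \eqref{eq:maxdeg}.

Now let $u,v\in S\subset X$, and write $D:=D_S(u,v)$ and $r:=r_S(u,v)$. We must show that:
$$D\ge\frac{r\log m}{96h}\Big(\frac r{|X|}\Big)^{1/3}.$$
If $r<2m^{-1/4}n$ then $(r/|X|)^{1/3}\log m\le1$, and Lemma \ref{lem:CW} suffices. Otherwise, split the $r$ vertices $z\in S$ with $D_S(u,z)\le D$ according to whether $z\in N(u)$, and let $B$ be the larger class. As in the proof of Lemma \ref{lem:CW}, one of $G[B]$ and $\overline G[B]$ has maximum degree less than $D$. Hence \eqref{eq:maxdeg} gives $D\ge r\log m/(96h)$, which is enough.
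\end{proof}

The bound we are aiming for grows roughly like $n^{2/3}$, so splitting the graph gains a constant factor. This gain pays for the losses in Lemma \ref{lem:combine}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:small}(i)}]
Fix $h$ and define:
$$\phi(x):=\frac xh\ \text{ for }0<x\le h^2,\qquad\phi(x):=\sqrt[3]{\frac{x^2}h\log\frac{ex}{h^2}}\ \text{ for }x\ge h^2.$$
The ratio $\phi(x)/x$ is non-increasing, since $(1+\log y)/y$ is non-increasing for $y\ge1$. Let $Q_0$ be a large absolute constant, and let $c\in(0,1)$ be small in terms of $Q_0$. We prove by induction on $n\ge1$ that every $n$-vertex graph $G$ with $\hom(G)\le h$ has $\kappa(G)\ge c\phi(n)$. The theorem then follows from Lemma \ref{lem:round}.

Put $Q:=n/h^2$ and $k:=\phi(n)\le n/h$. If $Q\le Q_0$ then Corollary \ref{cor:spread} gives $\kappa(G)=\Omega(Q_0^{-1/3}n/h)$, which suffices. So assume $Q>Q_0$ and let $m:=\lfloor Q^{1/20}\rfloor$. Then $m_0\le m\le n/h$ and:
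\begin{equation}\label{eq:k}
k=\frac nh\Big(\frac{1+\log Q}Q\Big)^{1/3}\le\frac n{hQ^{1/4}}\le\frac n{m^5h}.
\end{equation}

\noindent\textbf{Case I:} There is an $m$-uniform set $X$ with $|X|>n/2$.

By Lemma \ref{lem:uniform} and Corollary \ref{cor:spread}:
$$\kappa(G)\ge\kappa(G[X])=\Omega\Bigg(\min\bigg\{\frac nh,\sqrt[3]{\frac{n^2\log m}h}\bigg\}\Bigg)=\Omega(k).$$
The implied constant does not depend on $c$, so $\kappa(G)\ge ck$ if $c$ is small enough.
\medskip

\noindent\textbf{Case II:} There is no such set.

Take $Y_1,\dots,Y_t$ from Lemma \ref{lem:split}. The induction hypothesis and the monotonicity of $\phi(x)/x$ give:
$$\sum_i\kappa(G[Y_i])\ge c\sum_i\phi(|Y_i|)\ge c\Big(1-\frac1m\Big)\cdot2\phi(n/2)\ge1.2\,ck.$$
The last inequality holds because $2\phi(n/2)/\phi(n)\to2^{1/3}>1.25$ as $Q\to\infty$. By Lemma \ref{lem:combine} and \eqref{eq:k}:
$$\frac1{\kappa(G)}\le\frac{20}{19\cdot1.2\,ck}+\frac{20m^4h}n\le\frac{0.9}{ck}+\frac{20}{mk}\le\frac1{ck}.$$
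This completes the induction.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorems \ref{thm:large} and \ref{thm:small} determine the order of the minimum of $f(G)$ for all $2\log_2n\le h\le n$, and its asymptotic value for $n^{1/2}\ll h\ll n$. They do not give its exact value. By \cite{JKLY}, Tur\'an graphs are exactly extremal when $h\ge Cn^{9/10}$, and it is natural to ask whether $f(G)\ge n/h$ already holds for $h\ge Cn^{1/2}$. Our proof discards a small proportion of the vertices in Lemmas \ref{lem:clean} and \ref{lem:structure}, and an exact result would have to account for them. The order $n^{1/2}$ would be best possible in such a statement, since Theorem \ref{thm:small}(ii) gives graphs with $f(G)=o(n/h)$ whenever $2\log_2n\le h=o(n^{1/2})$.

\begin{thebibliography}{99}

\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, List coloring of random and pseudo-random graphs, \emph{Combinatorica} 19 (1999), 453--472.

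\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BS} B. Bukh and B. Sudakov, Induced subgraphs of Ramsey graphs with many distinct degrees, \emph{J. Combin. Theory Ser. B} 97 (2007), 612--619.

\bibitem{E47} P. Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{E92} P. Erd\H{o}s, Some of my favourite problems in various branches of combinatorics, \emph{Matematiche (Catania)} 47 (1992), 231--240.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{JKLY} M. Jenssen, P. Keevash, E. Long and L. Yepremyan, Distinct degrees in induced subgraphs, \emph{Proc. Amer. Math. Soc.} 148 (2020), 3835--3846.

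\bibitem{LP1} E. Long and L. Ploscaru, Distinct degrees and homogeneous sets, \emph{J. Combin. Theory Ser. B} 159 (2023), 61--100.

\bibitem{LP2} E. Long and L. Ploscaru, Distinct degrees and homogeneous sets II, arXiv:2409.14134 (2024).

\bibitem{NT} B. Narayanan and I. Tomon, Induced subgraphs with many distinct degrees, \emph{Combin. Probab. Comput.} 27 (2018), 110--123.

\end{thebibliography}

\end{document}
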